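\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A converse to Mazur's theorem for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth complete intersection of dimension $m$ and
codimension $r$ in characteristic $p$.  By Mazur's theorem, its Newton
polygon lies above its Hodge polygon.  For odd $p$ with
$r(p-3)\geq m-1$ we prove a converse in large degree: every symmetric
collection of nonintegral slopes is exactly the nonintegral part of the
Newton polygon of some $X$, and it occurs in the expected codimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an algebraic closure of ${\bf F}_p$ and let
$X\subseteq{\bf P}^{m+r}$ be a smooth complete intersection of dimension
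$m\geq1$ over $K$, defined by forms $f_1,\dots,f_r$ of degrees
$d_1,\dots,d_r$.  Put
\[ N_X(z)=\sum_\lambda z^\lambda,\qquad
H(z)=\sum_{i=0}^m \dim_K H^{m-i}(X,\Omega^i_X)\,z^i, \]
where $\lambda$ runs over the slopes of Frobenius on $H^m_{\rm cris}(X)$,
counted with multiplicity.  These expressions encode the Newton and
Hodge polygons of $X$.  The second depends only on $m$ and the degrees.
Adolphson and Sperber\cite{AS2} compute its primitive part, in every
characteristic, from the Jacobian ring of $F=\sum_k v_kf_k$.

Mazur\cite{M} proved Katz's conjecture that the Newton polygon lies on or
above the Hodge polygon.  Dwork\cite{DW} had treated hypersurfaces, and
his method was extended to complete intersections in \cite{AS3}.  In
addition, the two polygons have the same endpoints, the break points are
lattice points, and the slopes are symmetric under
$\lambda\mapsto m-\lambda$.  Call a convex polygon with all these
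properties {\it admissible}.  The converse problem is to decide which
admissible polygons occur.

For abstract $F$-crystals the converse to Mazur's inequality is due to
Kottwitz and Rapoport\cite{KR}.  For abelian varieties it is Manin's
conjecture, proved by Honda and Serre and again by Oort\cite{O1}.  Much
less is known for complete intersections.  Illusie\cite{I} showed that
the Hodge polygon itself occurs (see also Wan\cite{W1}).  Batubara,
Garzella, Huang, and Mellberg\cite{BGHM} call the question for
hypersurfaces the Newton strata realization problem, and they approach it
by computing examples in particular families.  Even for curves of genus
$g$, with no condition on the embedding, the problem is open.  Every
$p$-rank occurs by Faber and van der Geer\cite{FG}, and every polygon of
$p$-rank at least $g-4$ occurs by Pries\cite{P}.

We show that in large degree the nonintegral slopes can be prescribed at
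will.  A {\it slope datum\/} is a finite multiset $\nu$ of nonintegral
rational numbers in $(0,m)$, stable under $\lambda\mapsto m-\lambda$, in
which each multiplicity is divisible by the denominator of the slope.
Writing $\{\lambda\}$ for the fractional part, set
\begin{equation}\label{delta}
\delta_\nu(z)=\sum_{\lambda\in\nu}\bigl(z^\lambda
-(1-\{\lambda\})z^{\lfloor\lambda\rfloor}
-\{\lambda\}z^{\lfloor\lambda\rfloor+1}\bigr).
\end{equation}
The admissible polygons that touch every side of the Hodge polygon are
exactly those encoded by an expression $H+\delta_\nu$.

The expected codimension is a count of lattice points.  For a multiset
$\xi$ of slopes in $(0,1)$, draw the convex polygon with these slopes
from $(-\sum(1-\lambda),0)$ to $(\sum\lambda,\sum\lambda)$.  Let $c(\xi)$
be the number of lattice points $(x,y)$ strictly below it with
$y\geq\max(0,x)$, and let $c^+(\xi)$ be the number of these with
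$x\leq0$.  Put $\nu_i=\{\lambda-i\mid\lambda\in\nu,\ i<\lambda<i+1\}$ and
\begin{equation}\label{codim}
c(\nu)=\sum_{0\leq i<(m-1)/2}c(\nu_i)+c^+(\nu_{(m-1)/2}),
\end{equation}
where the last term is omitted for even $m$.

\begin{theorem}\label{main}
Suppose that $p$ is odd and $r(p-3)\geq m-1$.  There is a constant
$C=C(p,m,r)$ with the following property.  If $\nu$ is a slope datum with
$N\geq1$ elements and $d_1,\dots,d_r\geq CN^2$, then there is a smooth
complete intersection $X$ over $K$ of dimension $m$ and multidegree
$(d_1,\dots,d_r)$ such that
\[ N_X=H+\delta_\nu. \]
One can choose $X$ so that the set of $(f_1,\dots,f_r)$ with this Newton
polygon has codimension exactly $c(\nu)$ at $X$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypothesis on $p$ there is a constant $C'=C'(p,m,r)$ such
that, for $c\geq1$ and $d_1,\dots,d_r\geq C'c^2$, the following holds.
Every admissible polygon having at most $c$ lattice points strictly below
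it and on or above the Hodge polygon is the Newton polygon of a smooth
complete intersection of multidegree $(d_1,\dots,d_r)$.
\end{corollary}

For hypersurfaces the hypothesis reads $p\geq m+2$.  It holds for all
$p\geq5$ when $m\leq 2r+1$, in particular for surfaces and threefolds.
For $m=1$ it holds for all odd $p$, so every symmetric Newton polygon
with slopes in $[0,1]$ occurs for a smooth plane curve once enough slopes
$0$ and $1$ are added.  We obtain nothing for $p=2$, and polygons far
from the Hodge polygon, such as the supersingular one, are beyond the
range of the theorem.

The slopes are first produced on curves.  In section 3 we construct
abelian covers of exponent $p-1$ for which the Newton polygons of all the
eigenspaces of $H^1$ are prescribed independently.  In section 4 each
eigenspace is multiplied by a product of Gauss sums, which moves its
slopes into a chosen interval $(i,i+1)$.  This gives a complete
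intersection in a torus with the right slopes but the wrong Newton
polytopes, and section 5 enlarges the polytopes.  The tool for changing
a polytope without changing the slopes is Proposition~\ref{transfer}.
It combines a toric degeneration, in the spirit of Wan's decomposition
theorems\cite{W1,W2}, with the purity theorem of de Jong and
Oort\cite{JO} and Vasiu\cite{V}.  The idea of moving a stratum off the
boundary by a dimension count is familiar from work on curves
\cite{FG,P}.  From now on $p$ is odd.

\section{Degeneration of Dwork cohomology}

Let $w$ be an integral linear form on ${\bf Z}^n$ and let $A$ be a finite
set of lattice points on the hyperplane $w=1$ whose convex hull $P$ has
dimension $n-1$.  Let $M$ be the set of lattice points in the cone over
$P$ and put
\[ h_P(z)=(1-z)^n\sum_{u\in M}z^{w(u)}. \]
We identify $K^A$ with the space of Laurent polynomials
$F=\sum_{a\in A}c_ax^a$.  For a lattice polytope $\tau\subseteq P$, we
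regard $F_\tau=\sum_{a\in\tau}c_ax^a$ as a function on the torus with
character group ${\bf Z}^n\cap{\bf R}\tau$.  One calls $F$
{\it nondegenerate\/} if $F_\tau$ has no critical point for any face
$\tau$ of $P$, including $P$.

Let $F$ be nondegenerate and defined over ${\bf F}_q$, and let $\Psi$ be
the composite of the trace with a nontrivial character of ${\bf F}_p$.
By \cite{AS1} (see also \cite{W2}), there are $h_P(1)$ numbers $\rho_j$
such that for all $k$
\begin{equation}\label{sum}
\sum_{x\in({\bf F}_{q^k}^\times)^n}\Psi(F(x))=(-1)^n\sum_j\rho_j^k.
\end{equation}
Moreover, the polygon of $N_F=\sum_j z^{{\rm ord}_q\rho_j}$ lies on or
above that of $h_P$ and has the same endpoints.  We denote the sum
(\ref{sum}) by $S(F)$, put $\delta(F)=N_F-h_P$, and call $F$
{\it ordinary\/} if it is nondegenerate and $\delta(F)=0$.

Suppose that $n=m+2\varrho$ for an integer $\varrho$.  We say that $F$
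has {\it type\/} $\nu$ if it is nondegenerate, $F_\tau$ is ordinary for
every proper face $\tau$, and $\delta(F)=z^\varrho\delta_\nu$.  We say
that $F$ is {\it regular\/} of type $\nu$ if, in addition, the
polynomials of type $\nu$ have codimension at least $c(\nu)$ in $K^A$ at
$F$.  Thus $F$ is regular of type $\emptyset$ if and only if all the
$F_\tau$ are ordinary.

Let $\phi$ be a convex, homogeneous, piecewise linear function on the
cone over $P$, with $\phi(M)\subseteq{\bf Z}$.  Assume that its domains
of linearity cut $P$ into polytopes with vertices in $A$.  These
polytopes and their faces will be called {\it cells}.  Put
$F_T=\sum_a c_aT^{\phi(a)}x^a$.

\begin{lemma}\label{crystal}
Let $s=(F^0,0)\in K^A\times{\bf A}^1$, where $F^0_\tau$ is nondegenerate
for every cell $\tau$ and ordinary for all cells except possibly one,
$\tau_0$, of dimension $n-1$.  Then there are a neighborhood $U$ of $s$
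and an $F$-crystal on the perfection of $U$ with the following slopes at
a closed point $(F,T)$. \\
{\bf (a)} If $T\neq0$, then $F_T$ is nondegenerate and the slopes are
given by $N_{F_T}$. \\
{\bf (b)} If $T=0$, they are given by $h_P+\delta(F_{\tau_0})$, and
$F_\tau$ is ordinary for $\tau\neq\tau_0$.
\end{lemma}

{\it Proof}.  We carry out the construction of \cite{AS1} with the
parameter $T$ included.  The $K[T]$-span of the monomials
$T^{\phi(u)}x^u$, $u\in M$, is the ring of a saturated semigroup.  It is
Cohen-Macaulay by \cite{H}, and so are its fibers over the $T$-line.  The
fiber at $T=0$ is the coordinate ring of the union of the affine toric
varieties of the cells.  By hypothesis, the $n$ elements
$x_i\partial F_T/\partial x_i$ form a system of parameters at $s$.  They
are homogeneous for $w$, so the same is true on a neighborhood
$U={\rm Spec}\,R$.  Hence $F_T$ is nondegenerate where $T\neq0$.
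Furthermore, the Koszul complex on these elements over $R$ has cohomology
only in top degree.  After shrinking $U$, this cohomology is free of
rank $h_P(1)$ with a basis of monomials.

Let $E$ be the Artin-Hasse series and let $\pi$ be a zero of $\log E$ of
order $1/(p-1)$, so that $\pi^{p-1}\in p{\bf Z}_p^\times$.  Put
$\gamma_j=\sum_{i\leq j}\pi^{p^i}/p^i$.  Let $W$ be the Witt ring of the
perfection of $R$, with Frobenius $\sigma$, and let ${\mathcal B}$ be the
$p$-adic completion of the free $W$-module on the monomials
$e_u=\pi^{w(u)}[T]^{\phi(u)}x^u$.  Define commuting operators on
${\mathcal B}$ by
\[ D_i=x_i\frac{\partial}{\partial x_i}
+x_i\frac{\partial\widehat F}{\partial x_i},\qquad
\widehat F=\sum_{j\geq0}\sum_{a\in A}
\gamma_j\pi^{-p^j}[c_a]^{p^j}e_{p^ja}. \]
Here $\gamma_j\pi^{-p^j}\in p^{p^j-j-1}{\bf Z}_p$, so only $j=0$
contributes modulo $p$.  The reduction modulo $p$ of the Koszul complex
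on the $D_i$ is therefore filtered by $w$, and its associated graded
complex is the one considered above.  By flatness and completeness, the
Koszul complex on the $D_i$ has cohomology only in top degree, and
${\mathcal H}={\mathcal B}/\sum D_i{\mathcal B}$ is free of rank
$h_P(1)$.  The same holds at each point of $U$.

Let $\Phi:{\mathcal B}\to\sigma^*{\mathcal B}$ be multiplication by
$\prod_aE([c_a]e_a)$ followed by Dwork's operator
$\sum b_ux^u\mapsto\sum b_{pu}x^u$.  Its $(u,v)$ entry is
\begin{equation}\label{entry}
\pi^{(p-1)w(u)}[T]^{\phi(v)-p\phi(u)}\cdot
\Bigl(\text{coefficient of $x^{pu-v}$ in }
\prod_aE([c_aT^{\phi(a)}]x^a)\Bigr).
\end{equation}
A term of (\ref{entry}) corresponds to a relation $pu=v+\sum k_aa$ with
$k_a\geq0$.  It contains $[T]$ to the power
$\phi(v)+\sum k_a\phi(a)-\phi(pu)$, which is nonnegative by convexity.
Thus $\Phi$ is well defined.  Since $\Phi D_i=pD_i^\sigma\Phi$, it acts
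on ${\mathcal H}$.  At a point defined over ${\bf F}_q$, the iterate
$\Phi_q$ is completely continuous on ${\mathcal B}$.  The Koszul
resolution shows that the series $\sum z^{{\rm ord}_q\rho}$, taken over
the nonzero eigenvalues of $\Phi_q$ on ${\mathcal H}$, is $(1-z)^n$ times
the corresponding series for ${\mathcal B}$.  For $T\neq0$, Dwork's trace
formula now gives the slopes stated in (a).

The exponent of $[T]$ vanishes if and only if $v$ and all $a$ with
$k_a>0$ lie in the smallest cone of the subdivision containing $u$.  So
at $T=0$ the matrix (\ref{entry}) is block triangular, with one block for
each relatively open cone, and the block of $\tau$ depends only on
$F_\tau$.  Apply this also to each cell, with $\phi=0$, and use M\"obius
inversion.  We find that the slope series of ${\mathcal H}$ at $(F,0)$ is
\begin{equation}\label{cells}
h_P+(1-z)^n\sum_{\tau}\sum_{\tau'\subseteq\tau}
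(-1)^{\dim\tau-\dim\tau'}
\frac{\delta(F_{\tau'})}{(1-z)^{\dim\tau'+1}},
\end{equation}
where $\tau$ and $\tau'$ run over cells.  At $s$ this equals
$h_P+\delta(F^0_{\tau_0})$.

It follows that $\det(\Phi\mid{\mathcal H})$ has order $h_P'(1)$ at $s$,
as it does at all closed points with $T\neq0$.  The latter are dense, so
after shrinking $U$ the determinant is a power of $p$ times a unit.  The
transpose of $\Phi$ then makes the dual of ${\mathcal H}$ an $F$-crystal.
Taking $\phi=0$ and using the specialization theorem\cite[2.3.1]{KA}, we
see that ordinarity is an open condition.  So the cells other than
$\tau_0$ stay ordinary near $s$, and (b) follows from (\ref{cells}).

\begin{lemma}\label{purity}
In Lemma~$\ref{crystal}$, suppose that $F^0_{\tau_0}$ has type $\nu$.
Let $\Sigma\subseteq U$ be the set of points with the same Newton polygon
as $s$.  Then $\Sigma$ is closed near $s$, and its components through $s$
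have codimension at most $c(\nu)$.  Near $s$, a point with $T\neq0$ lies
in $\Sigma$ if and only if $F_T$ has type $\nu$.
\end{lemma}

{\it Proof}.  By the specialization theorem, we may assume that all
polygons on $U$ lie between that of $h_P$ and that of $s$.  Then $\Sigma$
is closed.  Applying Lemma~\ref{crystal} to the proper faces of $P$, we
may assume that $F_T$ is ordinary on all of them when $T\neq0$.  This
proves the last assertion.

If a nondegenerate $G$ in $n$ variables is ordinary on all proper faces,
then its nonintegral slopes are symmetric under
$\lambda\mapsto n-\lambda$.  Indeed, in suitable coordinates
$G=x_ng(x_1,\dots,x_{n-1})$, and $S(G)=q\,\#Z({\bf F}_q)-(q-1)^{n-1}$,
where $Z$ is the hypersurface $g=0$ in the torus.  The closure of $Z$ in
a suitable smooth projective toric variety is smooth.  Its boundary
strata are products of tori with the hypersurfaces of proper faces, so
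they contribute only integral slopes.  The symmetry follows by Poincar\'e
duality.

By Lemma~\ref{crystal}, every polygon on $U$ is therefore given by
$h_P+z^\varrho\delta_{\nu'}$ for a slope datum $\nu'$.  When such a
polygon rises, $c(\nu')$ strictly increases, because one of its break
points is left below.  The Newton strata of an $F$-crystal over any
reduced ${\bf F}_p$-scheme are affine over the
base\cite[Main Theorem B]{V}.  Hence on each irreducible closed subset of
$U$, the complement of the open stratum has pure codimension one.  Given
a component $\Sigma_0$ of $\Sigma$, we can thus descend from $U$ to
$\Sigma_0$ through irreducible closed subsets, each of codimension one in
its predecessor and with higher generic polygon.  There are at most
$c(\nu)$ steps.

\begin{proposition}\label{transfer}
Suppose that $F^0_{\tau_0}\in K^{A\cap\tau_0}$ is regular of type $\nu$
for one cell $\tau_0$ of dimension $n-1$, and that $F^0_\tau$ is ordinary
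for all other cells.  Then $K^A$ contains a regular polynomial of
type~$\nu$.
\end{proposition}

{\it Proof}.  By Lemma~\ref{crystal}(b) and regularity,
$\Sigma\cap\{T=0\}$ has codimension at least $c(\nu)+1$ in $U$ at $s$.
By Lemma~\ref{purity}, no component of $\Sigma$ through $s$ lies in
$T=0$, and each has codimension exactly $c(\nu)$.  The map
$(F,T)\mapsto F_T$ is smooth where $T\neq0$.  So the image of a point of
$\Sigma$ near $s$ with $T\neq0$ is regular of type $\nu$.

For a lattice polytope $\tau$, let $\Lambda(\tau)$ be the group of
integral vectors parallel to $\tau$.

\begin{corollary}\label{slice}
Let $P'\supseteq P$ be a lattice polytope in $w=1$, and let $\ell$ be an
integral linear form with maximum $1$ on $P'$ such that
$P=P'\cap\{\ell\leq0\}$.  Put $Q=P'\cap\{\ell=1\}$ and
$A'=A\cup(Q\cap{\bf Z}^n)$.  Suppose that $Q$ has a regular unimodular
triangulation, and that $\Lambda(\tau)+\Lambda(\tau')$ is saturated in
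${\bf Z}^n$ for all faces $\tau$ of $P\cap\{\ell=0\}$ and $\tau'$ of $Q$.
If $K^A$ contains a regular polynomial of type $\nu$, then so does
$K^{A'}$.
\end{corollary}

{\it Proof}.  Give $A$ height $0$, and give $Q$ positive heights by a
general affine function.  The cells of the resulting subdivision of $P'$
are the faces of $P$, the faces of $Q$, and certain convex hulls of
$\tau\cup\tau'$ with $\tau,\tau'$ as in the statement.  In the last case
$\Lambda(\tau)\cap\Lambda(\tau')=0$, since the linear part of the height
function vanishes on this intersection.  Now perturb the heights on $Q$
so that $Q$ is triangulated unimodularly, and rescale them to get $\phi$.
A cell not contained in $P$ is the convex hull of a proper face $\tau$ of
$P$, possibly empty, and a unimodular simplex in $Q$.  By the saturation
hypothesis, and since $\ell=1$ on $Q$, the vertices of the simplex extend
a basis of ${\bf Z}^n\cap{\bf R}\tau$ to a basis of the lattice of the
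cell.

Let $F^0$ be the given polynomial plus the sum of the monomials of $Q$.
On such a cell it has the form $F_\tau+t_1+\dots+t_j$, where the $t_i$
are new variables.  Adding a new variable changes neither nondegeneracy
nor $N_F$ nor $h_P$.  So these cells are ordinary and
Proposition~\ref{transfer} applies.

\section{Abelian covers with prescribed slopes}

Put $e=p-1$.  Let $L$ be a disjoint union of finite sets
$I_1,\dots,I_r$, each with at least two elements, and suppose that
$0,1\in I_1$.  The group $\Gamma=\prod_k\mu_e^{I_k}/\mu_e$ has character
group
\[ \Gamma^*=\Bigl\{b\in({\bf Z}/e{\bf Z})^L\Bigm|
\sum_{l\in I_k}b_l=0\text{ for all $k$}\Bigr\}. \]
Given $\alpha,\beta\geq1$, we consider tuples $(f,(g_l)_{l\in L})$ of
forms on ${\bf P}^1\times{\bf P}^1$, written as polynomials in $x,y$.
The bidegree of $f$ is $(\alpha,\beta)$, that of $g_1$ is $(1,0)$, and
that of $g_l$ for $l\neq1$ is $(e\alpha+1,e\beta)$.  Call the tuple
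{\it transversal\/} if the curves $f=0$ and $g_l=0$ are smooth and form,
together with the four lines $x=0,\infty$ and $y=0,\infty$, a normal
crossing divisor.

For a transversal tuple, the $e$-th roots of the quotients $g_l/g_{l'}$,
with $l,l'$ in the same $I_k$, define a $\Gamma$-cover of the curve
$f=0$.  The characters of $\Gamma$ take values in ${\bf Z}_p^\times$.  So
$H^1_{\rm cris}$ of the cover is a direct sum of $F$-crystals $H_b$,
$b\in\Gamma^*$, and $H_{-b}$ is dual to $H_b$.

\begin{proposition}\label{curves}
For $N\geq1$ there are $\alpha,\beta=O(N^2)$, the implied constant
depending only on $p$ and the $I_k$, with the following property.  For
each $b\in\Gamma^*$ let $\xi_b$ be a multiset of at most $N$ rational
slopes in $(0,1)$, with multiplicities divisible by the denominators, and
suppose that $\xi_{-b}=1-\xi_b$.  Then there is a transversal tuple for
which the nonintegral slopes of each $H_b$ are $\xi_b$, and at which the
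set of such tuples has codimension at least
\begin{equation}\label{cxi}
\frac12\sum_{b\neq-b}c(\xi_b)+\sum_{b=-b}c^+(\xi_b).
\end{equation}
One can take $(g_l)$ in any given nonempty open set.
\end{proposition}

The proof occupies the rest of this section.  For a nodal curve, let $V$
be the Cartier operator on the sections of the dualizing sheaf.  It is
bijective on residues, so its nilpotent part is the same as for the
normalization.  The dimension of this part is upper semicontinuous in
families, and it is zero exactly when all components are ordinary.

Note also that an abelian cover of ${\bf P}^1$ of exponent dividing $e$,
branched at three points or fewer, is ordinary.  Indeed, the eigenspaces
of its $H^1_{\rm cris}$ are $F$-crystals of rank at most one.  This
applies in particular to the Fermat curve of degree $e$.

For distinct $\lambda_l\in K$, let $Y\to{\bf P}^1$ be the $\Gamma$-cover
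defined by the $e$-th roots of $(x-\lambda_l)/(x-\lambda_{l'})$, with
$l,l'$ in the same $I_k$.  It has ramification index $e$ over each
$\lambda_l$.

\begin{lemma}\label{double}
For general $\lambda_l$ there is a smooth connected double cover
$\rho:B_1\to Y$, \'etale above the $\lambda_l$, on which the nilpotent
part of $V$ is spanned by a single form $\omega_0$.  The covering
involution sends $\omega_0$ to $-\omega_0$.
\end{lemma}

{\it Proof}.  Degenerate $({\bf P}^1,(\lambda_l))$ to a stable pointed
curve with three special points on each component.  The tame cover $Y$
degenerates to a nodal curve with ordinary components, so $Y$ is ordinary
for general $\lambda_l$ (compare Bouw\cite{B}).

Choose distinct $\mu_1,\dots,\mu_4\in K$ such that the double cover of
the line branched at these points is supersingular.  Let $t$ be a local
parameter at a general point of $Y$.  Consider the four points $t=T\mu_i$
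and let $T$ and $\mu_4$ vary.  After blowing up $t=T=0$, we get, \'etale
locally on the base, a family of double covers branched at these points.
We can choose it so that each fiber with $T=0$ consists of two copies of
$Y$ joined by an elliptic curve.  The determinant of $V$ vanishes at the
initial point but not identically on $T=0$.  It therefore vanishes at
nearby points with $T\neq0$, and there the nilpotent part has dimension
exactly one.  The last assertion holds because $Y$ is ordinary.

We choose the coordinate $x$ so that $B_1$ is unramified over $0$ and
$\infty$.  Let $\widetilde B$ be the disjoint union of $N$ copies
$B^{(1)},\dots,B^{(N)}$ of $B_1$.  For each $i\leq j$ and each
$\gamma\in\Gamma$, choose {\it two\/} general pairs of distinct points
\begin{equation}\label{pairs}
(P,Q)\in B^{(i)}\times B^{(j)},\qquad \rho(Q)=\gamma\rho(P).
\end{equation}
Identifying $P$ with $Q$ in each pair gives a nodal curve $B'$ with a
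finite map $x:B'\to{\bf P}^1$.  We call its nodes {\it marked}.

Each component of $B'$ carries $O(N)$ nodes.  So there is a line bundle
${\mathcal L}$ on $B'$, of degree $O(N)$ on each component and of total
degree $\alpha\geq|L|$, that separates subschemes of length at most $4$
and satisfies
\begin{equation}\label{vanish}
H^1(B',{\mathcal L}\otimes x^*{\mathcal O}(-|L|))=0.
\end{equation}
Let $y$ be the quotient of two general sections of ${\mathcal L}$.  Then
$(x,y)$ is locally an embedding, and it maps $B'$ birationally onto a
nodal curve $B_0\subseteq{\bf P}^1\times{\bf P}^1$.  Indeed, pairs and
triples of points in a fiber of $x$ move in one-dimensional families,
while a tangency of two branches or a triple point imposes two
conditions.  For the same reason no node lies on a line $x=\lambda_l$ or
$x=0,\infty$.  As $y$ is general, $B_0$ forms a normal crossing divisor
with the four boundary lines.  Let $f^0$ be its equation.  It has
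bidegree $(\alpha,\beta)$, where $\alpha=O(N^2)$ and $\beta=2N|\Gamma|$.

We now define a family of covers.  Let ${\mathcal F}$ be the space of
forms $f$ of bidegree $(\alpha,\beta)$ such that $f(\lambda_l,y)$ is a
scalar multiple of $f^0(\lambda_l,y)$ for each $l$.  Put $s_1=1$, and for
$l\neq1$ fix general forms $s_l$ of bidegree $(\alpha,\beta)$.  Set
\begin{equation}\label{g}
g_l^0=(x-\lambda_l)s_l^e,\qquad g_l=g_l^0+T^eh_l,
\end{equation}
where $h_l$ is an arbitrary form of the same bidegree as $g_l^0$.  Let
$S$ be a small neighborhood of $s_0=(f^0,0,(h_l^0))$ in the vector space
of all $(f,T,(h_l))$ with $f\in{\mathcal F}$, the $h_l^0$ being general.

On the family of curves $f=0$, each $g_l^0$ vanishes to order exactly $e$
along a multisection that is \'etale over $S$.  These multisections are
disjoint and avoid the nodes.  Blow up their intersections with $T=0$,
and let ${\mathcal C}$ be the normalization of the result in the
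$\Gamma$-cover defined by the $g_l$.  If $t$ is a local equation of a
multisection, then up to units $g_l$ looks like $T^e((t/T)^e+h)$ in one
chart and $t^e(1+h(T/t)^e)$ in the other, with $h$ invertible.  So the
cover is \'etale at the nodes and tamely ramified along \'etale
multisections.  Hence ${\mathcal C}\to S$ is a family of nodal curves.
For $T\neq0$ the $g_l$ have simple and disjoint zeros on $f=0$.

Let $C_0$ be the fiber at $s_0$.  Its components over the exceptional
curves are Fermat curves of degree $e$.  Over $\widetilde B$ the cover is
trivialized by $\rho$.  Therefore the nilpotent part $Z$ of $V$ on $C_0$
is killed by $V$, and it has a basis $\omega_{i,\gamma}$, where
$1\leq i\leq N$ and $\gamma\in\Gamma$, consisting of copies of
$\omega_0$.  Thus $Z\cong K[\Gamma]^N$.  Let $c_0$ be the dimension of
the space of $\Gamma$-invariant symmetric bilinear forms on $Z$.  Each
pair $\{b,-b\}$ contributes $N^2$ to $c_0$ if $b\neq-b$, and $N(N+1)/2$
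if $b=-b$.

\begin{lemma}\label{versal}
Let $D\subseteq S$ be the locus where the kernel of $V$ has dimension
$N|\Gamma|$.  Then $D$ is smooth of codimension $c_0$ at $s_0$, its
projection to the space of $(T,(h_l))$ is smooth at $s_0$, and the curve
$f=0$ is smooth at a general point of $D$ near $s_0$.
\end{lemma}

{\it Proof}.  The logarithmic de Rham cohomology $H^1$ of
${\mathcal C}/S$ is a symplectic bundle.  Its Hodge and conjugate
subbundles are Lagrangian and $\Gamma$-stable, and by the Cartier
isomorphism\cite[4.12]{K} their intersection is the kernel of $V$.  Near
$s_0$ we may split off a $\Gamma$-stable symplectic summand in which they
are complementary, leaving two Lagrangians that coincide with $Z$ at
$s_0$.  One of these is the graph of an invariant symmetric form on the
other.  The vanishing of this form defines $D$ by $c_0$ equations.

We attach a tangent vector of $S$ to each marked node.  Let $\zeta$ be
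the difference between $x$ and its value at the node.  Formally near the
node, the cover $B'\to{\bf P}^1$ is $t^2=\zeta^2$.  Deform it over
$K[\epsilon]/(\epsilon^2)$ to $t^2=\zeta^2+\epsilon$, and trivially
elsewhere.  By (\ref{vanish}), $y$ extends to this deformation in such a
way that it remains constant on the fibers over the $\lambda_l$.  The
image curve has an equation $f^0+\epsilon f^1$ with
$f^1\in{\mathcal F}$.  Keeping $T$ and the $h_l$ fixed gives the required
vector.  It smooths the chosen node and preserves all other nodes of
$B_0$.

Suppose that a linear combination of these vectors is tangent to $D$.
Then each $\omega\in Z$ extends to a section $\omega+\epsilon\omega'$ of
the dualizing sheaf that is killed by $V$.  On the components over
$\widetilde B$ we use $x$ to trivialize the deformation away from the
nodes.  Then $\omega'$ is an exact rational form.  Let $\eta\in Z$, write
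$\eta=dg$, and for each point $P$ of the normalization let $g_P$ be a
local primitive of $\eta$ vanishing at $P$.  Since $g-g_P$ is a $p$-th
power, $(g-g_P)\omega'$ is exact and has no residue.  The residue theorem
gives
\begin{equation}\label{res}
\sum_P{\rm Res}_P(g_P\omega')=0.
\end{equation}

At a node that is preserved, $\omega'$ has at most simple poles, because
$\omega$ has no residue.  Such nodes contribute nothing to (\ref{res}).
At a node $t^2=\zeta^2+\epsilon$, write the section as
$(a(\zeta)/t+a_1(\zeta))\,d\zeta$, where $a(0)=0$ modulo $\epsilon$.  On
the two branches $t=\pm(\zeta+\epsilon/2\zeta)$, so $\omega'$ has leading
term $\mp a'(0)\,d\zeta/2\zeta^2$.  Writing $\omega(P)$ and $\omega(Q)$
for the values of $\omega/dx$ on the two branches, we have
$2a'(0)=\omega(P)-\omega(Q)$.  The contribution to (\ref{res}) is
therefore
\[ -\tfrac14(\omega(P)-\omega(Q))(\eta(P)-\eta(Q)). \]
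Sum over the nodes of $C_0$ above the marked node (\ref{pairs}).  There
the sheet $\gamma\gamma'$ over $P$ is joined to the sheet $\gamma'$ over
$Q$.  In the coordinates $X_{i,\gamma}$ dual to the $\omega_{i,\gamma}$,
we obtain $-1/4$ times the polarization of
\begin{equation}\label{form}
\sum_{\gamma'\in\Gamma}
\bigl(\omega_0(P)X_{i,\gamma\gamma'}-\omega_0(Q)X_{j,\gamma'}\bigr)^2.
\end{equation}
Thus a combination of our vectors can be tangent to $D$ only if the same
combination of the forms (\ref{form}) vanishes.

These forms span all invariant quadratic forms on $Z$.  Indeed,
$\omega_0(P)$ and $\omega_0(Q)$ are nonzero.  For $i=j$ and $\gamma=1$ we
have $\omega_0(Q)=-\omega_0(P)$ by Lemma~\ref{double}, so we obtain
$\sum_{\gamma'}X_{i,\gamma'}^2$.  The other nodes then give every
$\sum_{\gamma'}X_{i,\gamma\gamma'}X_{j,\gamma'}$.  It follows that the
differentials of the $c_0$ equations of $D$ are independent on the span
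of our vectors.  Since these vectors fix $T$ and the $h_l$, the first two
assertions follow.

Finally, take any node of $B_0$.  The space ${\mathcal F}$ contains the
multiples of $\prod(x-\lambda_l)$, so some tangent vector of $S$ smooths
this node.  Each kind of marked node was chosen twice.  We can therefore
make the vector tangent to $D$ by adding vectors attached to other nodes,
and these preserve the given one.  So no node persists along $D$.

{\it Proof of Proposition}~\ref{curves}.  Let $s_1$ be a general point of
$D$ near $s_0$.  By Lemma~\ref{versal} and (\ref{g}), its tuple is
transversal and its $(g_l)$ is general.  Shrink $S$ to a neighborhood of
$s_1$ on which the tuple is transversal and $(g_l)$ lies in the given
open set.  By semicontinuity, the nilpotent part of $V$ at $s_1$ equals
the kernel of $V$, and each of its eigenspaces has dimension $N$.

Let $G=\bigoplus G_b$ be the local-local part of the $p$-divisible group
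of the Jacobian at $s_1$.  Then $G_b$ and its dual $G_{-b}$ have
dimension $N$ and $a$-number $N$.  So $G_b$ is the $N$-th power of the
$p$-divisible group of a supersingular elliptic curve.  Let ${\rm Def}$
be the spectrum of the universal deformation ring, in characteristic $p$,
of $G$ with its polarization and $\Gamma$-action.  It is the product of
the deformation space of $G_b$ for each pair $b\neq-b$ and the polarized
deformation space of $G_b$ for each $b=-b$.  Hence it is regular of
dimension $c_0$.

Over $\widehat{\mathcal O}_{S,s_1}$, the quotient of the connected part
of the $p$-divisible group of the Jacobian by its multiplicative part is
a deformation of $G$.  It defines a map
\begin{equation}\label{def}
{\rm Spec}\,\widehat{\mathcal O}_{S,s_1}\to{\rm Def}.
\end{equation}
The closed fiber of (\ref{def}) is contained in $D$, which has
codimension $c_0=\dim{\rm Def}$.  Both rings are regular, so (\ref{def})
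is faithfully flat.

Complete each $\xi_b$ by slopes $0$ and $1$ to a polygon from $(0,0)$ to
$(2N,N)$.  It lies on or below the polygon of $G_b$, which is a straight
line.  By Oort's theorem\cite{O1,O2}, the locus with this polygon in the
deformation space of $G_b$ is nonempty and has pure codimension
$c(\xi_b)$.  In the principally polarized case it is nonempty and has
pure codimension $c^+(\xi_b)$.  By flatness, the locus in $S$ where every
$H_b$ has nonintegral slopes $\xi_b$ has a component of codimension
(\ref{cxi}).  Take a general point of this component.  Pulling back a
subset of a smooth variety cannot increase its local codimension, so the
tuple of this point has the required properties.

\section{Complete intersections in a torus}

From now on we assume the hypothesis of Theorem~\ref{main}.  Write
$m-1=n_1+\dots+n_r$ with $0\leq n_k\leq p-3$.  Since $p-3$ is even, we
may take all the $n_k$ even when $m$ is odd.  Let $I_k$ have $n_k+2$
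elements, so that $|L|=m-1+2r$.  For $b\in\Gamma^*$, represent each $b_l$
by an integer in $[0,e-1]$ and put $|b|=\sum b_l/e$.

Since $|I_k|\leq e$, each of $e,2e,\dots,(n_k+1)e$ is a sum of $|I_k|$
integers in $[1,e-1]$.  So for $0\leq i<(m-1)/2$ we can choose
$b^{(i)}\in\Gamma^*$ with no zero entry and with $|b^{(i)}|=r+i$.  Put
$b^{(m-1-i)}=-b^{(i)}$.  If $m$ is odd, let $b^{((m-1)/2)}$ have all
entries equal to $e/2$.  Then
\begin{equation}\label{weights}
|b^{(i)}|=r+i\quad\text{for $0\leq i\leq m-1$.}
\end{equation}
Set $\xi_b=\nu_i$ for $b=b^{(i)}$, and $\xi_b=\emptyset$ for all other
$b$.  The number (\ref{cxi}) is then $c(\nu)$.  Fix $\alpha,\beta$ as in
Proposition~\ref{curves}.

Choose one index in each $I_k$, taking $0$ in $I_1$, and put $t_l=1$ for
these indices.  For the other $l\in L$ let $t_l$ be a variable.  To a
tuple $(f,(g_l))$ we attach
\begin{equation}\label{F}
F=v_0f(x,y)+\sum_{k=1}^rv_k\sum_{l\in I_k}g_l(x,y)t_l^e.
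\end{equation}
This is a polynomial in $m+2(r+1)$ variables, and $w$ is the degree in
$v_0,\dots,v_r$.  Let $A$ be the set of exponents that can occur in
(\ref{F}).  Let $A_1$ be the set of those not involving $v_0$ or $t_1$,
regarded as exponents in the other $m+2r$ variables.

If the tuple is transversal, then $F$ is nondegenerate.  Indeed, $e$ is
prime to $p$, so a critical point of some $F_\tau$ would give a common
zero of some of the curves, on a stratum of
${\bf P}^1\times{\bf P}^1$, at which their differentials along the
stratum are dependent.

\begin{lemma}\label{generic}
The general members of $K^A$ and $K^{A_1}$ have type $\emptyset$.
\end{lemma}

{\it Proof}.  Consider the sublattice in which the exponents of the $t_l$
are divisible by $e$.  For this lattice, $A$ and $A_1$ are the sets of
lattice points of polytopes lying over a unimodular simplex, with the
exponents of $x$ and $y$ bounded below by $0$ and above by integral
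linear functions.  Such iterated chimney polytopes have regular
unimodular triangulations\cite[Section 2]{HPPS}.  In the original
lattice, the vertices of each simplex generate a subgroup whose quotient
in its saturation is killed by $p-1$.  The exponential sum of such a
simplex is a sum of products of Gauss sums, and it is ordinary by
Stickelberger's theorem (see \cite{W1,W2}).  Now apply
Proposition~\ref{transfer} with $\nu=\emptyset$, and recall that
ordinarity is an open condition.

\begin{proposition}\label{first}
The space $K^A$ contains a regular polynomial of type $\nu$.
\end{proposition}

{\it Proof}.  Let the tuple be transversal and defined over ${\bf F}_q$.
Let $F'$ be the face of $F$ obtained by omitting $v_0f$, and let $\chi$
be the power $-(q-1)/e$ of the Teichm\"uller character.  Sum first over
$v_0$, and then express the remaining sum in terms of the quantities
$v_kt_l^e$.  This gives
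\begin{equation}\label{gauss}
S(F)=-S(F')+q\sum_{b\in\Gamma^*}\ \sum_{f(P)=0}\ \prod_{l\in L}\
\sum_{t\in{\bf F}_q^\times}\chi^{b_l}(t)\Psi(tg_l(P)),
\end{equation}
where $P$ runs over $({\bf F}_q^\times)^2$.  If $b_l\neq0$, the innermost
sum is $\chi^{-b_l}(g_l(P))$ times a Gauss sum.  Since
$p\equiv1\pmod e$, this Gauss sum has ${\rm ord}_q$ equal to $b_l/e$.  If
$b_l=0$, the innermost sum is $-1$, or $q-1$ when $g_l(P)=0$.

The sum of $\prod\chi^{-b_l}(g_l)$ over the complete curve $f=0$ is minus
the trace of Frobenius on $H_b$, plus $1+q$ when $b=0$.  (We fix the sign
in the labeling of the eigenspaces by this rule.)  The points on the
boundary or on some $g_l=0$ give correction terms.  Their slopes and
multiplicities are the same for all transversal tuples.  Since
$|L|\equiv m-1\pmod2$, equations (\ref{sum}) and (\ref{gauss}) show that
\[ N_F-N_{F'}-\sum_bz^{1+|b|}N_{H_b} \]
is independent of the tuple, where $N_{H_b}$ encodes the slopes of $H_b$.
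For a general tuple, $F$ and $F'$ are ordinary by Lemma~\ref{generic},
and the $H_b$ are ordinary by Proposition~\ref{curves}.  Hence
\begin{equation}\label{defect}
\delta(F)=\delta(F')+\sum_bz^{1+|b|}\delta_{\xi(H_b)},
\end{equation}
where $\xi(H_b)$ is the multiset of nonintegral slopes of $H_b$ and
$\delta_\xi$ is defined as in (\ref{delta}).

Take the tuple given by Proposition~\ref{curves}, with $(g_l)$ so general
that $F'$ and all its faces are ordinary.  By (\ref{weights}) and
(\ref{defect}), $\delta(F)=z^{r+1}\delta_\nu$.

It remains to examine the proper faces that involve $v_0$.  The same
computation applies to them.  If the face lies over a boundary line or
corner of ${\bf P}^1\times{\bf P}^1$, the curve is replaced by a finite
set, and the slopes do not depend on the tuple.  Otherwise the face omits
some $g_l$, and only characters with $b_l=0$ occur.  For these $H_b$ is
ordinary, since no $b^{(i)}$ has a zero entry.  In both cases the face
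has the same slopes as for a general tuple, so it is ordinary.  Thus $F$
has type $\nu$.

Near this tuple, $F'$ remains ordinary, and so does $H_b$ for $b$
different from the $b^{(i)}$.  By (\ref{weights}) and (\ref{defect}), a
nearby polynomial has type $\nu$ only if $\xi(H_b)=\xi_b$ for all $b$.
Regularity now follows from Proposition~\ref{curves}.

The polynomial (\ref{F}) corresponds to $r+1$ equations.  We remove one
of them by making it linear in $t_1$.

\begin{proposition}\label{second}
The space $K^{A_1}$ contains a regular polynomial of type $\nu$.
\end{proposition}

{\it Proof}.  Denote the exponents of $x,y,t_l,v_k$ by $i,j,k_l,\mu_k$,
with $k_l=0$ when $t_l=1$, and put $\mu=\mu_1+\dots+\mu_r$.  In the
hyperplane $\mu_0+\mu=1$, the convex hull of $A$ is defined by the
nonnegativity of all exponents and by
\begin{gather}
i\leq\alpha\mu_0+(e\alpha+1)\mu-\alpha k_1,\qquad
j\leq\beta\mu_0+e\beta\mu-\beta k_1,\label{ineq1}\\
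\sum_{l\in I_k}k_l\leq e\mu_k\quad\text{for $k=1,\dots,r$.}\label{ineq2}
\end{gather}
The exponent of $v_0t_1$ exceeds the bound (\ref{ineq2}) for $k=1$ by
one.  It satisfies (\ref{ineq1}) and the rest of (\ref{ineq2}) with
equality.  So Corollary~\ref{slice} applies, with $Q$ this single point.
We obtain a regular polynomial of type $\nu$ of the form
\[ \widetilde F=F+cv_0t_1,\qquad F\in K^A,\quad c\neq0. \]
Likewise, the general polynomial of this form has type $\emptyset$.

Let $G$ be obtained from $\widetilde F$ by substituting $t_1=-f/c$.  This
deletes $v_0$ and $t_1$ and replaces $g_0$ by $g_0+g_1(f/c)^e$.  The map
$\widetilde F\mapsto G$ is smooth and onto $K^{A_1}$, and
\begin{equation}\label{elim}
\sum_{(v_0,t_1)\in{\bf F}_q^2}\Psi(\widetilde F)=q\Psi(G).
\end{equation}

A face of $G$ is specified by a face of the rectangle
$[0,e\alpha+1]\times[0,e\beta]$ and a nonempty subset of
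$L\setminus\{1\}$.  If the subset omits $0$, the face is also a proper
face of $\widetilde F$.  If it contains $0$, the face arises by the same
substitution from a face of $\widetilde F$ containing $cv_0t_1$.  This
follows from the equalities just noted for the exponent of $v_0t_1$.  So
(\ref{elim}) holds for these faces too.  A critical point of such a face
of $G$ lifts to a critical point of the corresponding face of
$\widetilde F$, with $v_0$ and $t_1$ allowed to vanish.  Setting $v_0$ or
$t_1$ equal to zero gives a further face of $\widetilde F$, so there is
no such point.  Thus $G$ is nondegenerate.

Sum (\ref{elim}) over the remaining variables, and separate the terms
according to whether $v_0$ and $t_1$ vanish.  Compare the result with
that for a general $\widetilde F$, whose image has type $\emptyset$ by
Lemma~\ref{generic}.  All proper faces of $\widetilde F$ have the same
slopes in the two cases.  Hence the proper faces of $G$ are ordinary and
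\[ \delta(G)=z^{-1}\delta(\widetilde F)=z^r\delta_\nu. \]
The first equality also holds near $\widetilde F$.  So there the
polynomials of type $\nu$ form the inverse image of those of type $\nu$
in $K^{A_1}$, and $G$ is regular.

{\it Remark}.  The inequality $r(p-3)\geq m-1$ was used only to choose
the $b^{(i)}$, and $b^{(i)}$ is needed only when $\nu_i$ is nonempty.
For $r=1$ and any odd $p$, the proof therefore gives Theorem~\ref{main}
for all $\nu$ whose slopes lie between $\lfloor m/(p-1)\rfloor$ and
$m-\lfloor m/(p-1)\rfloor$.

\section{Complete intersections in projective space}

We now prove Theorem~\ref{main}.  Apart from $v_1,\dots,v_r$, the
polynomials in $K^{A_1}$ involve $m+r$ variables.  Divide these into
groups: $\{x\}$, $\{y\}$, and for each $k$ the remaining variables $t_l$
with $l\in I_k$, if there are any.  For an exponent
$u\in{\bf Z}^{m+r}$, let $|u|_s$ be the sum of its entries in group $s$
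and let $|u|$ be the sum of all its entries.  The convex hull of $A_1$
has the form
\begin{equation}\label{poly}
u\geq0,\quad\mu_k\geq0,\quad\sum_k\mu_k=1,\quad
|u|_s\leq\sum_k\kappa_{sk}\mu_k\ \text{ for all $s$},
\end{equation}
with integers $\kappa_{sk}\geq0$.  Put $\kappa_s=\max_k\kappa_{sk}$ and
$d=\min_kd_k$.  Then
\[ \sum_s\kappa_s\leq e\alpha+1+e\beta+er=O(N^2). \]
We choose the constant $C$ so that this sum is at most $d$.

We enlarge (\ref{poly}) by three sequences of steps.  First, raise the
$\kappa_{sk}$ one at a time, by one unit, until $\kappa_{sk}=\kappa_s$
for all $k$.  Second, adjoin the redundant inequality $|u|\leq d$ and
raise the $\kappa_s$ one at a time, by one unit, until all equal $d$.
The polytope is now of the form (\ref{poly}) for a single group of
variables.  Third, proceed as in the first sequence until the last
inequality is $|u|\leq\sum d_k\mu_k$.

Each step satisfies the hypotheses of Corollary~\ref{slice}, with
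$\ell\leq0$ the inequality being relaxed.  The polytope $Q$ is defined by
integral bounds on sums of consecutive coordinates, and so are the
polytopes of the second sequence.  Such polytopes are lattice polytopes
and have regular unimodular triangulations, given by the alcoves of
type $A$ (see \cite{HPPS}).

For the saturation hypothesis, recall that a subgroup generated by
standard basis vectors and differences of two of them is saturated.  In
the second sequence, $\Lambda(\tau)$ and $\Lambda(\tau')$ are both
generated by such vectors.  In the first and third, $Q$ lies in a single
slice $\mu_k=1$, and $\tau$ is the convex hull of faces $\tau_j$ of some
of the slices $\mu_j=1$.  These slices are products of dilated simplices.
Given an integral vector in the real span of
$\Lambda(\tau)+\Lambda(\tau')$, subtract differences of vertices of
$\tau$ to make its $\mu$-coordinates zero.  It then lies in the real span
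of $\sum_j\Lambda(\tau_j)+\Lambda(\tau')$, which is a subgroup of the
kind just described.  This proves saturation.

Starting from Proposition~\ref{second} and applying
Corollary~\ref{slice} at each step, we arrive at a regular polynomial
\[ F=v_1f_1+\dots+v_rf_r \]
of type $\nu$, where $f_k$ has degree $d_k$ in $m+r$ variables and its
Newton polytope is the full simplex.  Enlarging the space of
coefficients cannot decrease the local codimension.  So $F$ is also
regular in the space of all $(f_1,\dots,f_r)$ of these degrees.

Let $X\subseteq{\bf P}^{m+r}$ be defined by the homogenized $f_k$.  By
nondegeneracy, their differentials are independent at each point of $X$,
even along its torus orbit.  Thus $X$ is a smooth complete intersection.
On a torus orbit $O$,
\[ q^r\,\#(X\cap O)({\bf F}_q)=\sum_{v\in{\bf F}_q^r}\
\sum_{x\in O({\bf F}_q)}\Psi\Bigl(\sum_kv_kf_k(x)\Bigr). \]
Summing over $O$ expresses $q^r\#X({\bf F}_q)$ as $S(F)$, plus the sums
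of the proper faces, plus a polynomial in $q$.  We compare $X$ with a
general complete intersection $X'$.  The polynomial of $X'$ has type
$\emptyset$, by Lemma~\ref{generic} and the same steps applied with
$\nu=\emptyset$.  The proper faces therefore contribute the same slopes
for $X$ and $X'$, and we get
\[ N_X-N_{X'}=z^{-r}\delta(F)=\delta_\nu. \]
Since $N_{X'}=H$ by \cite{I}, this is the first assertion of
Theorem~\ref{main}.  The same comparison shows that near $X$ the Newton
stratum is the set of polynomials of type $\nu$.  Its codimension is at
least $c(\nu)$ by regularity, and at most $c(\nu)$ by Lemma~\ref{purity}
with $\phi=0$.  Theorem~\ref{main} follows.

{\it Proof of Corollary}~\ref{cor}.  Apply Theorem~\ref{main} to the
datum in which each of $\frac12,\frac32,\dots,m-\frac12$ has multiplicity
$2c$.  The coefficients of $N_X$ are nonnegative.  So if
$d_k\geq C(2mc)^2$ for all $k$, every coefficient of $H$ is at least $c$,
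and every side of the Hodge polygon contains more than $c$ lattice
points.  A polygon as in the corollary must then touch every side.  Hence
it is encoded by $H+\delta_\nu$ for some slope datum $\nu$.  The part of
it with slopes in $(i,i+1)$ lies strictly above at least $|\nu_i|-1$
lattice points of the Hodge polygon.  Therefore $\nu$ has at most
$c+m\leq2mc$ elements.  If $\nu$ is empty we use \cite{I}, and otherwise
Theorem~\ref{main} applies.  Thus one may take $C'=4m^2C$.

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson and S. Sperber, Exponential sums and Newton
polyhedra: cohomology and estimates, Ann.\ of Math.\ {\bf 130} (1989),
367--406.

\bibitem{AS2} A. Adolphson and S. Sperber, On the Jacobian ring of a
complete intersection, J. Algebra {\bf 304} (2006), 1193--1227.

\bibitem{AS3} A. Adolphson and S. Sperber, On the zeta function of a
projective complete intersection, Illinois J. Math.\ {\bf 52} (2008),
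389--417.

\bibitem{BGHM} R. Batubara, J. Garzella, Y. Huang, and M. Mellberg,
Newton strata realization for hypersurfaces via explicit $p$-adic
cohomology, arXiv:2602.24155.

\bibitem{B} I. Bouw, The $p$-rank of ramified covers of curves,
Compositio Math.\ {\bf 126} (2001), 295--322.

\bibitem{DW} B. Dwork, On the zeta function of a hypersurface, II,
Ann.\ of Math.\ {\bf 80} (1964), 227--299.

\bibitem{FG} C. Faber and G. van der Geer, Complete subvarieties of
moduli spaces and the Prym map, J. Reine Angew.\ Math.\ {\bf 573}
(2004), 117--137.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. Piechnik, and F. Santos,
Existence of unimodular triangulations: positive results, Mem.\ Amer.\
Math.\ Soc.\ {\bf 270} (2021), no.~1321.

\bibitem{H} M. Hochster, Rings of invariants of tori, Cohen-Macaulay
rings generated by monomials, and polytopes, Ann.\ of Math.\ {\bf 96}
(1972), 318--337.

\bibitem{I} L. Illusie, Ordinarit\'e des intersections compl\`etes
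g\'en\'erales, in: The Grothendieck Festschrift, Vol.~II, Birkh\"auser,
1990.

\bibitem{JO} A. J. de Jong and F. Oort, Purity of the stratification by
Newton polygons, J. Amer.\ Math.\ Soc.\ {\bf 13} (2000), 209--241.

\bibitem{K} K. Kato, Logarithmic structures of Fontaine-Illusie, in:
Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ.\
Press, 1989, 191--224.

\bibitem{KA} N. Katz, Slope filtration of $F$-crystals, Ast\'erisque
{\bf 63} (1979), 113--163.

\bibitem{KR} R. Kottwitz and M. Rapoport, On the existence of
$F$-crystals, Comment.\ Math.\ Helv.\ {\bf 78} (2003), 153--184.

\bibitem{M} B. Mazur, Frobenius and the Hodge filtration (estimates),
Ann.\ of Math.\ {\bf 98} (1973), 58--95.

\bibitem{O1} F. Oort, Newton polygons and formal groups: conjectures by
Manin and Grothendieck, Ann.\ of Math.\ {\bf 152} (2000), 183--206.

\bibitem{O2} F. Oort, Newton polygon strata in the moduli space of
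abelian varieties, in: Moduli of Abelian Varieties, Progr.\ Math.\
{\bf 195}, Birkh\"auser, 2001, 417--440.

\bibitem{P} R. Pries, Some cases of Oort's conjecture about Newton
polygons of curves, arXiv:2306.11080.

\bibitem{V} A. Vasiu, Crystalline boundedness principle, Ann.\ Sci.\
\'Ecole Norm.\ Sup.\ {\bf 39} (2006), 245--300.

\bibitem{W1} D. Wan, Newton polygons of zeta functions and $L$
functions, Ann.\ of Math.\ {\bf 137} (1993), 249--293.

\bibitem{W2} D. Wan, Variation of $p$-adic Newton polygons for
$L$-functions of exponential sums, Asian J. Math.\ {\bf 8} (2004),
427--472.

\end{thebibliography}

\end{document}
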